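# A Short Proof of the Wireless MapReduce Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $K$ nodes that run a MapReduce job and exchange intermediate values over a full-duplex wireless interference channel. Li, Chen and Wang showed that, if each file is stored at $r$ nodes on average and the number of files is large, the optimal communication load of one-shot linear schemes is $(1-r/K)/\min\{K,2r\}$ for integer $r$. We give a short, self-contained proof. The converse charges each packet for its share of a transmission block and applies Jensen's inequality once. The scheme names the files by orderings of the nodes and obtains its blocks by rotating these orderings. One construction covers both $r<K/2$ and $r\ge K/2$, and it needs no count of subsets. The same argument determines the tradeoff at non-integer $r$.

## I. Introduction

When computing nodes share a wireless medium, moving data between them can take longer than processing it. In MapReduce [2], this movement is the *Shuffle* phase, which lies between the two computation phases, *Map* and *Reduce*. Storing a file at several nodes shortens the Shuffle phase in two ways. A node that stores the file can subtract the interference it causes, and the storing nodes can jointly zero-force that interference at other nodes.

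The problem has four parameters: $K$ nodes, $N$ files, $Q$ Reduce functions, and an average of $r$ copies per file. As an example, let $K=Q=3$ and $r=2$, and take three files named $123$, $231$ and $312$. Store each file at the first two nodes of its name, so that only the last node needs a packet from it. The three packets can be sent together, since each node already knows the two that are not meant for it. The three names are rotations of one another, and our general scheme extends this pattern.

Li, Chen and Wang [1] proved that, for integer $r$ and large $N$, the optimal communication load of one-shot linear schemes is

$$
f(r)\triangleq\frac{1-r/K}{\min\{K,2r\}}. \tag{1}
$$

Our proof begins with an elementary rank criterion for when packets can share a block. It then simplifies both directions.

For the converse, the difficulty is that files may have different numbers of copies. The proof in [1] treats equal replication first. It then sorts the files and the packets within each block, and compares a weighted average with an unweighted one. We observe instead that a file with $\theta$ copies costs at least $Qf(\theta)$ blocks, and that $f$ is convex.

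For the achievability, the difficulty is to send every packet exactly once while keeping every block full. The proof in [1] uses separate schemes for $r\ge K/2$ and $r<K/2$. In the second, it matches the number of files to a binomial count of receiver sets. In our scheme the blocks are the orbits of a rotation, so they partition the packets automatically. The scheme uses batches of $K!$ files. This does not affect the large-$N$ theorem, and Remark 2 recovers the batch sizes of [1].

***Related work:*** The tradeoff between computation and communication for a shared link was established in [3]. Finishing a converse by convexity in the number of copies is a standard step there and in coded caching. The zero-forcing dimension count in Lemma 1 appears in [1], following Naderializadeh, Maddah-Ali and Avestimehr [4]. The first inequality in (7) below is also an intermediate bound in [1]. We prove both afresh.

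The closest precedent for our scheme is the caching scheme of [4]. It cuts subfiles into pieces labeled by ordered lists of receivers, and serves the receivers of a circular arrangement together. We borrow this use of rotation. Here a file carries a single full ordering that serves all its destinations, so no further splitting or counting is needed.

Peter, Namboodiri and Rajan [5] attain (1) with fewer files. They give direct constructions for $r\ge K/2$ and for $r$ dividing $K$. For general $r\le K/2$ they use multi-antenna caching arrays [6], [7], and for the converse they rely on [1]. Outside the one-shot class, interference alignment improves on (1) for small $r$ [8], [9].

Section II gives the model, Section III states the results, and Section IV contains examples. The proof occupies Sections V and VI, and Section VII concludes. We write $[a:b]$ for the set of integers from $a$ to $b$.

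## II. System Model

We use the model of [1], in which $N\ge K$ and $K$ divides $Q$.

***Map phase:*** File $n$ is stored at a set $\mathcal S_n\subseteq[1:K]$ of nodes, called its *holders*. Each holder computes the intermediate values $a_{q,n}\in\mathbb F_2^B$ for all $q\in[1:Q]$. With $\theta_n=|\mathcal S_n|$, the *computation load* is

$$
r=\frac1N\sum_{n=1}^N\theta_n .
$$

***Shuffle phase and the interference channel:*** The Reduce functions are partitioned into sets $\mathcal W_1,\dots,\mathcal W_K$ of size $Q/K$, one for each node. A Gaussian code turns $a_{q,n}$ into a packet $\tilde{\boldsymbol a}_{q,n}\in\mathbb C^\tau$, where $B=\tau\log P+o(\tau\log P)$ and $P$ is the power limit. If $q\in\mathcal W_k$ and $k\notin\mathcal S_n$, this packet is *required* and has *destination* $k$. File $n$ therefore has

$$
Q\,(1-\theta_n/K) \tag{2}
$$

required packets.

Transmission takes $T$ blocks of $\tau$ channel uses, and each required packet is sent in exactly one block. A block carries a set $\mathcal D$ of required packets with distinct destinations. We denote the set of these destinations by $\mathcal R$. In a *one-shot linear scheme*, node $i$ sends and node $k$ receives

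$$
\boldsymbol x_i=\sum_{\tilde{\boldsymbol a}_{q,n}\in\mathcal D:\ i\in\mathcal S_n}\beta_{i,q,n}\,\tilde{\boldsymbol a}_{q,n},
\qquad
\boldsymbol y_k=\sum_{i=1}^K h_{k,i}\,\boldsymbol x_i+\boldsymbol z_k .
$$

The nodes are full-duplex, and $\boldsymbol z_k$ is unit-variance white Gaussian noise. The matrix $\boldsymbol H=(h_{k,i})$ is fixed and known to all nodes, and each of its submatrices has full rank.

The block *succeeds* if every $k\in\mathcal R$ can subtract from $\boldsymbol y_k$ a linear combination of packets it holds and be left with its own packet plus $\boldsymbol z_k$. The coefficients $\beta_{i,q,n}$ chosen below do not depend on $P$. Codewords of power $cP$, for a small constant $c>0$, therefore meet the power limit. They can be decoded with vanishing error probability at rate $\log P-O(1)$ [10].

***Reduce phase:*** Node $k$ evaluates each function $q\in\mathcal W_k$ from $a_{q,1},\dots,a_{q,N}$.

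The *communication load* is $L=T/(NQ)$. We write $L^*(r)$ for its minimum over all placements of computation load $r$ and all one-shot linear schemes whose blocks succeed.

## III. Main Results

**Theorem 1.** *For every $r\in\{1,\dots,K\}$ and every $N$,*

$$
f(r)\le L^*(r)\le f(r)+\frac{K!}{N}, \tag{3}
$$

*and $L^*(r)=f(r)$ whenever $K!$ divides $N$. In particular,*

$$
\lim_{N\to\infty}L^*(r)=\frac{1-r/K}{\min\{K,2r\}} .
$$

*The lower bound in (3) also holds for non-integer $r\in[1,K]$.*

This is Theorem 1 of [1], with the phrase "sufficiently large $N$" made explicit. As in the proof given there, the formula is exact on multiples of a batch size and holds up to a vanishing term otherwise. Such a term is unavoidable, because $T$ is an integer and $NQf(r)$ need not be.

At non-integer loads, the upper and lower bounds in [1] do not always meet. Our argument closes this gap. Let $\bar f$ be the function that agrees with $f$ at $1,\dots,K$ and is linear between consecutive integers.

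**Corollary 1.** *If $r\in[1,K]$ and $Nr$ is an integer, then $\bar f(r)\le L^*(r)\le \bar f(r)+2K!/N$.*

**Remark 1.** We have $\bar f=f$ on $[\lceil K/2\rceil,K]$. A comment following the theorem in [1] extends (1) to all real $r\ge K/2$. For odd $K$, that threshold must be rounded up. For instance, $K=3$ gives $\bar f(3/2)=2/9$, whereas $f(3/2)=1/6$.

## IV. Examples

In both examples there is one file for each ordering of the nodes, and the file is stored at the first $r$ nodes of that ordering. The proof does not depend on this section.

### A. The example of $K=Q=3$, $N=6$ and $r=2$

Each file is needed only by the node in position 3. Rotation divides the six files into the classes $\{123,231,312\}$ and $\{132,321,213\}$. Each class takes one block, as in the introduction. Thus $L=2/18=f(2)$.

### B. The example of $K=Q=5$, $N=120$ and $r=2$

Each file is needed by the nodes in positions 3, 4 and 5. To serve position 5, rotate the entries in positions $1,2,3,5$ and leave position 4 fixed. The class of $12345$ gives the following block.

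| File | Holders | Destination | Zero-forced at |
|---|---|---|---|
| 12345 | 1, 2 | 5 | 3 |
| 23541 | 2, 3 | 1 | 5 |
| 35142 | 3, 5 | 2 | 1 |
| 51243 | 5, 1 | 3 | 2 |

Node 5, for instance, wants the first packet, does not hear the second, and knows the last two. Thirty such classes serve position 5. Positions 3 and 4 are served in the same way, by rotating positions $1,2,3,4$. Thus $L=90/600=f(2)$.

## V. Converse Proof for Theorem 1

The following criterion is the only place where the channel enters. It is used in both directions.

**Lemma 1.** *Let $\mathcal D$ be a set of required packets whose destinations are distinct and form the set $\mathcal R$. Then $\mathcal D$ can be delivered in one block if and only if*

$$
|\mathcal R\setminus\mathcal S_n|\le|\mathcal S_n|\qquad\text{for every }\tilde{\boldsymbol a}_{q,n}\in\mathcal D. \tag{4}
$$

*Proof.* Fix a packet with destination $k$, holders $\mathcal S$, and coefficient vector $\boldsymbol v=(\beta_{i,q,n})_{i\in\mathcal S}$. The nodes of $\mathcal R\cap\mathcal S$ can subtract this packet. The nodes of $\mathcal R\setminus\mathcal S$ cannot, so it must reach $k$ with coefficient $1$ and the rest of them with coefficient $0$. That is,

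$$
\boldsymbol H_{\mathcal R\setminus\mathcal S,\,\mathcal S}\;\boldsymbol v=\boldsymbol e_k, \tag{5}
$$

where the subscripts select rows and columns and $\boldsymbol e_k$ is the unit vector at $k$. Each packet has its own $\boldsymbol v$, so the block can succeed exactly when (5) is solvable for every packet.

If $|\mathcal R\setminus\mathcal S|\le|\mathcal S|$, the rows are independent and (5) is solvable. Otherwise there are at least $|\mathcal S|$ rows other than row $k$. They have rank $|\mathcal S|$ and force $\boldsymbol v=\boldsymbol 0$, which contradicts row $k$. ∎

Now take any successful scheme. Every $\theta_n$ is at least $1$, since a file without holders cannot be delivered. By (4), a block containing a packet of file $n$ has

$$
|\mathcal D|=|\mathcal R|\le\min\{K,2\theta_n\}. \tag{6}
$$

Charge each packet $1/|\mathcal D|$, where $\mathcal D$ is its block. The charges total at most $T$. By (2) and (6), the packets of file $n$ are charged at least $Qf(\theta_n)$ in all. On $[1,K]$, the function

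$$
f(x)=\max\Big\{\frac{K-x}{K^2},\ \frac1{2x}-\frac1{2K}\Big\}
$$

is a maximum of two convex functions, and is therefore convex. Jensen's inequality gives

$$
L=\frac{T}{NQ}\ \ge\ \frac1N\sum_{n=1}^N f(\theta_n)\ \ge\ f(r). \tag{7}
$$

This proves the lower bound for every placement and every real $r\in[1,K]$.

## VI. Achievability Proof for Theorem 1

If $r=K$, store every file at every node and send nothing. Let $r<K$ be a positive integer, and put $g=\min\{K,2r\}$, so that $r+1\le g\le K$. We describe the delivery for one Reduce function per node. The full schedule repeats it $Q/K$ times.

### A. A batch of $K!$ files

Name the files by the orderings $\pi=(\pi_1,\dots,\pi_K)$ of the nodes, and store file $\pi$ at $\pi_1,\dots,\pi_r$. The required packets correspond to the pairs $(\pi,p)$ with $p\in[r+1:K]$, where $(\pi,p)$ is the packet of file $\pi$ for node $\pi_p$.

Fix $p$, and choose any $g$ positions that include $1,\dots,r$ and $p$. Cyclically shifting the entries in these positions, with all other entries fixed, partitions the orderings into classes of size $g$.

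Within a class, the chosen positions always contain the same set $\mathcal R$ of $g$ nodes, and each of these nodes visits position $p$ exactly once. Hence the $g$ packets $(\pi,p)$ of the class have distinct destinations, which form $\mathcal R$. The $r$ holders of each packet lie in $\mathcal R$, so the left side of (4) is $g-r\le r$. By Lemma 1, these packets can be sent in one block.

Doing this for every $p$ and every class sends each required packet exactly once, in blocks of size $g$. By (2), the batch takes

$$
\frac{K!\,Q\,(1-r/K)}{g}=K!\,Qf(r)
$$

blocks in all.

### B. An arbitrary number of files

Divide the files into batches of $K!$, leaving fewer than $K!$ over. Store each leftover file at any $r$ nodes. Send each of its at most $Q$ required packets in a block of its own, as Lemma 1 permits. The computation load is exactly $r$, and

$$
T\le NQf(r)+K!\,Q. \tag{8}
$$

The last term is absent when $K!$ divides $N$. Together with (7), this proves Theorem 1. ∎

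*Proof of Corollary 1.* The function $\bar f$ is convex, because the successive chords of $f$ have nondecreasing slopes. The $\theta_n$ are integers, so (7) holds with $\bar f$ in place of $f$. For the upper bound at non-integer $r$, write $r=t+\lambda$ with $t=\lfloor r\rfloor$. Then $\lambda N$ is an integer. Apply (8) to $(1-\lambda)N$ files with load $t$ and to $\lambda N$ files with load $t+1$, and add the two bounds. ∎

**Remark 2 (Smaller batches).** Theorem 1 does not need this remark, but Lemma 1 also gives exact equality at the batch sizes of [1]. Let $r<K$.

- If $r\ge K/2$, put one file on each $r$-set of nodes, as in [1]. All nodes need equally many packets, and (4) always holds because $K-r\le r$. So every block can serve all $K$ nodes.
- If $r<K/2$, put $m=\binom{K-r-1}{r-1}$ files on each $r$-set. Use one block for each unordered pair $\{\mathcal A,\mathcal B\}$ of disjoint $r$-sets. In it, each node of $\mathcal B$ receives a new packet from a file on $\mathcal A$, and vice versa, so (4) holds. A node outside $\mathcal A$ lies in exactly $m$ of the $r$-sets disjoint from $\mathcal A$, so it receives its packets from all $m$ files. This extends the exchange between disjoint groups used in [5] when $r$ divides $K$.

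All blocks have size $g$ in both cases. Hence $K!$ may be replaced in Theorem 1 by $\binom Kr$ in the first case and by $\binom{K-r-1}{r-1}\binom Kr$ in the second.

## VII. Conclusion

The one-shot linear tradeoff of wireless MapReduce follows from a rank criterion, the convexity of the cost of a file, and a partition of the packets into rotation classes. The same argument shows that time-sharing between adjacent integer loads is optimal for large $N$. We have not tried to minimize the number of files. The constructions in [5] need only polynomially many in $K$, and it would be useful to reach that size for every $r$ with an equally short argument.

## References

[1] F. Li, J. Chen, and Z. Wang, "Wireless MapReduce distributed computing," *IEEE Trans. Inf. Theory*, 2019. arXiv:1802.00894.

[2] J. Dean and S. Ghemawat, "MapReduce: Simplified data processing on large clusters," in *Proc. OSDI*, 2004.

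[3] S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, "A fundamental tradeoff between computation and communication in distributed computing," *IEEE Trans. Inf. Theory*, 2018. arXiv:1604.07086.

[4] N. Naderializadeh, M. A. Maddah-Ali, and A. S. Avestimehr, "Fundamental limits of cache-aided interference management," *IEEE Trans. Inf. Theory*, 2017. arXiv:1602.04207.

[5] E. Peter, K. K. K. Namboodiri, and B. S. Rajan, "Wireless MapReduce arrays for coded distributed computing," arXiv:2406.15791, 2024.

[6] M. Salehi, E. Parrinello, S. P. Shariatpanahi, P. Elia, and A. Tölli, "Low-complexity high-performance cyclic caching for large MISO systems," arXiv:2009.12231, 2020.

[7] T. Yang, K. Wan, M. Cheng, and G. Caire, "Multiple-antenna placement delivery array for cache-aided MISO systems," arXiv:2201.11462, 2022.

[8] Y. Bi, M. Wigger, and Y. Wu, "A new interference-alignment scheme for wireless MapReduce," arXiv:2210.06621, 2022.

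[9] Y. Bi and M. Wigger, "Necessity of cooperative transmissions for wireless MapReduce," arXiv:2601.11844, 2026.

[10] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
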